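\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\tm}{T_{max}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{Large-data global classical solutions to a quasilinear model\\ for acoustic heating in arbitrary space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The system
\[
 \left\{\begin{array}{l}
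 u_{tt}=\na\cdot(\gamma(\Theta)\na u_t)+a\na\cdot(\gamma(\Theta)\na u),\\[1mm]
 \Theta_t=D\Delta\Theta+\gamma(\Theta)|\na u_t|^2,
 \end{array}\right. \qquad\qquad(\star)
\]
describes how acoustic waves heat a viscoelastic solid whose moduli depend on temperature. We study it with no-flux boundary conditions in smoothly bounded domains of $\R^n$, for arbitrary $n\ge1$, $a\ge0$ and $D>0$. Smooth initial data of any size are shown to yield a unique global classical solution if the positive function $\gamma\in C^2([0,\infty))$ satisfies, for some $L\ge1$, either
\[
 \frac{\gamma(\xi)}{L}\le\gamma(\eta)\le L\,\frac{1+\eta}{1+\xi}\,\gamma(\xi)\quad(0\le\xi\le\eta)
 \qquad\mbox{or}\qquad
 -\frac{L\gamma(\xi)}{1+\xi}\le\gamma'(\xi)\le0\quad(\xi\ge0).
\]
The first class contains all concave $\gamma$ and all $\gamma$ lying between two positive constants. The second allows $(\star)$ to degenerate at high temperature.

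As a consequence, when $a>0$ and $\gamma(\xi)=(1+\xi)^m$ with $m\in\R$, all solutions are global if and only if $m\le1$, regardless of the dimension.
\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{00}
 \left\{\begin{array}{l}
 u_{tt}=\na\cdot(\gamma(\Theta)\na u_t)+a\na\cdot(\gamma(\Theta)\na u),\\[1mm]
 \Theta_t=D\Delta\Theta+\gamma(\Theta)|\na u_t|^2,
 \end{array}\right.
\end{equation}
for a scalar displacement $u$ and a temperature $\Theta$. It models a Kelvin--Voigt solid with viscosity $\gamma(\Theta)$ and stiffness $a\gamma(\Theta)$ that is heated by its own vibrations, and it originates in the study of piezoceramics (\cite{CLW}, \cite{MW}). For $a=0$ it describes a viscous shear flow with frictional heating, the adiabatic version of which is a classical model for thermal softening (\cite{Tz}).

When the stiffness varies with temperature, mechanical energy and heat no longer add up to a conserved quantity, and singularities can form. Winkler \cite{W1} proved this in every dimension, with Dirichlet conditions for $u$: if $a>0$ and $\gamma$ is nondecreasing with
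\begin{equation}\label{osgood}
 \int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty,
\end{equation}
then large initial strains make $\Theta$ unbounded in finite time. In the opposite direction, Meyer and Winkler \cite{MW} obtained global classical solutions for large data when $n=1$ and $\gamma$ is a nondecreasing function with
\begin{equation}\label{mw}
 D(\gamma+D)\gamma''+2\gamma\gamma'^2\le0 .
\end{equation}
This condition forces $\gamma$ to be concave and to grow at most logarithmically. They point out that beyond it, even for bounded $\gamma$, the possibility of blow-up is undecided.

Less is known for $n\ge2$. Classical solutions have been constructed locally in time and for small data (\cite{CW}). For large data and bounded coefficients, only generalized solutions have been found (\cite{CLW}). The picture is similar for relatives of (\ref{00}) that include thermal dilation but have a stiffness independent of $\Theta$. There, regular large-data solutions are known for $n=1$ and certain bounded viscosities (\cite{W2}, \cite{Me}), and weak solutions for $n\ge2$ (\cite{MG}). We know of no large-data result in the literature on classical solvability of (\ref{00}) with $n\ge2$ and nonconstant $\gamma$.

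\medskip\noindent
{\bf Main results.}\quad
We show that hotspots cannot form in finite time, in any dimension, for a range of $\gamma$ that extends from algebraic decay to linear growth. Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary, let $a\ge0$ and $D>0$, and consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_{tt}=\na\cdot(\gamma(\Theta)\na u_t)+a\na\cdot(\gamma(\Theta)\na u), & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=D\Delta\Theta+\gamma(\Theta)|\na u_t|^2, & x\in\Om,\ t>0,\\[1mm]
 \partial_\nu u=\partial_\nu\Theta=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad\Theta(x,0)=\Theta_0(x), & x\in\Om.
 \end{array}\right.
\end{equation}
We always assume that $\gamma\in C^2([0,\infty))$ is positive, and that for some $\beta\in(0,1)$,
\begin{equation}\label{init}
 u_0,u_{0t},\Theta_0\in C^{2+\beta}(\bom),\qquad \Theta_0\ge0,\qquad
 \partial_\nu u_0=\partial_\nu u_{0t}=\partial_\nu\Theta_0=0\ \mbox{ on }\pO .
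\end{equation}
Our first result covers materials that harden when heated.

\begin{theo}\label{theoH}
Let $n\ge1$, $a\ge0$ and $D>0$, and suppose that with some $L\ge1$,
\begin{equation}\label{H}
 \frac{\gamma(\xi)}{L}\le\gamma(\eta)\le L\,\frac{1+\eta}{1+\xi}\,\gamma(\xi)\qquad\mbox{whenever }0\le\xi\le\eta .
\end{equation}
Then for all data satisfying (\ref{init}), the problem (\ref{0}) has a unique global classical solution with $u,u_t,\Theta\in C^{2,1}(\bom\times[0,\infty))$ and $\Theta\ge0$.
\end{theo}

\begin{rem}\label{rem}
i) Condition (\ref{H}) holds whenever $0<\inf\gamma\le\sup\gamma<\infty$, without any monotonicity or any bound on $\gamma'$. So bounded uniformly positive coefficients never cause blow-up.

ii) It also holds for every positive concave $\gamma$. This includes all $\gamma$ satisfying (\ref{mw}), and all $\gamma(\xi)=A+B\xi$ with $A,B>0$, for every $D>0$.
\end{rem}

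The second result concerns softening materials, for which the first equation in (\ref{0}) may lose its uniform parabolicity.

\begin{theo}\label{theoS}
The conclusion of Theorem \ref{theoH} remains true if (\ref{H}) is replaced by the assumption that with some $L\ge1$,
\begin{equation}\label{S}
 -\frac{L\gamma(\xi)}{1+\xi}\le\gamma'(\xi)\le0\qquad\mbox{for all }\xi\ge0 .
\end{equation}
\end{theo}

Together with the blow-up mechanism of \cite{W1}, these theorems settle the case of power laws.

\begin{cor}\label{cor}
Let $n\ge1$, $a>0$, $D>0$ and $\gamma(\xi)=\gamma_0(1+\xi)^m$ with $\gamma_0>0$ and $m\in\R$. If $m\le1$, then all data satisfying (\ref{init}) lead to global classical solutions. If $m>1$, then for some such data $\|\Theta(\cdot,t)\|_{L^\infty(\Om)}$ becomes unbounded in finite time.
\end{cor}

We do not treat slightly superlinear laws such as $\gamma(\xi)\sim\xi\ln\xi$, which satisfy neither (\ref{H}) nor (\ref{osgood}). Nor do we treat exponential softening or the large time behavior.

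The one-dimensional functional used in \cite{MW} is replaced here by an analysis on all small scales. The function $v=u_t+au$ is bounded and solves a diffusion equation with coefficient $\gamma(\Theta)$, and the task is to prove that its oscillation decays. There are two obstacles. First, $\gamma(\Theta)$ is not known to be uniformly elliptic, and where it is large or small, $v$ and $\Theta$ evolve on different time scales. Second, the heat source contains the accumulated strain $\na u$, which is as singular as $\na v$ and is not smoothed by any diffusion.

Under (\ref{H}) we first show that $|\na u|^2$ is a form-bounded potential with arbitrarily small relative bound (Lemmas \ref{lem31} and \ref{lem32}). The key step, Lemma \ref{lem33}, then says that the value of $1+\Theta$ at any point dominates its $L^p$ averages at all nearby times, both earlier and later. Hence $\gamma(\Theta)$ is a Muckenhoupt $A_1$ weight, uniformly in time. Under (\ref{S}) we instead split the temperature into a part of bounded mean oscillation and a part generated by the strain. This leads to a bound for $\na v$ in terms of $\na u$ that loses only the square root of a logarithm (Lemma \ref{lem44}), which is good enough for an ODE argument.

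Several ingredients have precedents. The variable $v$ is used in \cite{MW} and \cite{W1}, and the weight in Lemma \ref{lem31} was suggested by the functional in \cite{MW}. Lemma \ref{lemosc} adapts Moser's method (\cite{Mo}, \cite{LSU}) in the spirit of the weighted theories in \cite{FKS} and \cite{CS}, and it is applied on intrinsic cylinders as in \cite{DiB}. The closest ideas come from the thermistor problem, in which $v$ solves an elliptic equation and there is no strain. There the passage from H\"older continuity of $v$ to boundedness of the temperature is classical (\cite{YL}), and Li and Yang \cite{LY} and Xu \cite{Xu} treated degenerate conductivities by showing that they are $A_2$ weights, in \cite{LY} through a BMO estimate.

\section{Local solutions and linear estimates}
We write $\|\cdot\|_q$ for the norm in $L^q(\Om)$ and set
\[
 v:=u_t+au,\qquad \theta:=1+\Theta,\qquad \Gamma(s):=\gamma(s-1)\quad(s\ge1),\qquad
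 \Psi(\xi):=\int_0^\xi\frac{d\sigma}{\gamma(\sigma)} .
\]
With $h:=av-a^2u$ and $\mu:=\Gamma(\theta)|\na v-a\na u|^2$, the problem (\ref{0}) becomes
\begin{equation}\label{0v}
 v_t=\na\cdot(\Gamma(\theta)\na v)+h,\qquad u_t=v-au,\qquad \theta_t=D\Delta\theta+\mu,
\end{equation}
with $\partial_\nu v=\partial_\nu\theta=0$ on $\pO$. The second equation gives
\begin{equation}\label{mem}
 |\na u(x,t)|\le|\na u(x,t_0)|+\int_{t_0}^t|\na v(x,s)|\,ds\qquad\mbox{for }t_0\le t .
\end{equation}
The local theory is standard (cf.\ \cite{CW}). We record the version that we need.

\begin{lem}\label{lemloc}
There exist $\tm\in(0,\infty]$ and a unique solution of (\ref{0}) with $u,u_t,\Theta\in C^{2,1}(\bom\times[0,\tm))$ and $\Theta\ge0$ such that
\begin{equation}\label{ext}
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad\limsup_{t\nearrow\tm}\big\{\|\na v(t)\|_\infty+\|\Theta(t)\|_\infty\big\}=\infty .
\end{equation}
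\end{lem}
\begin{proof}
Extend $\gamma$ to a positive $C^2$ function on $\R$. Given $(\tilde v,\tilde\Theta)$ in the unit ball of $C^0([0,\tau];C^1(\bom))^2$ around the initial data, solve in turn
\[
 \tilde u_t=\tilde v-a\tilde u,\qquad \Theta_t=D\Delta\Theta+\gamma(\tilde\Theta)|\na\tilde v-a\na\tilde u|^2,\qquad
 v_t=\na\cdot(\gamma(\Theta)\na v)+a\tilde v-a^2\tilde u
\]
with the given initial and boundary conditions. By the $W^{2,1}_q$ estimates with $q>n+2$ (\cite{LSU}, \cite{Lie}), the map $(\tilde v,\tilde\Theta)\mapsto(v,\Theta)$ is a contraction of this ball for small $\tau$. This gives local existence and uniqueness. Schauder theory yields the stated regularity, and the maximum principle gives $\Theta\ge0$.

If $\tm<\infty$ and $\na v$ and $\Theta$ are bounded, then $\mu$ is bounded by (\ref{mem}), and $h$ is bounded by the next lemma. We then get bounds in every $W^{2,1}_q$, first for $\Theta$ and then for $v$, and afterwards bounds in $C^{2+\beta,1+\beta/2}$ up to $\tm$. So the solution can be continued.
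\end{proof}

At order zero, the maximum principle is available for every $\gamma$.

\begin{lem}\label{lemsup}
For $t<\tm$ we have $\|u(t)\|_\infty+\|v(t)\|_\infty\le(\|u(0)\|_\infty+\|v(0)\|_\infty)e^{(1+a+a^2)t}$.
\end{lem}
\begin{proof}
By (\ref{0v}), $\|v(t)\|_\infty\le\|v(0)\|_\infty+\int_0^t(a\|v\|_\infty+a^2\|u\|_\infty)$ and $\|u(t)\|_\infty\le\|u(0)\|_\infty+\int_0^t\|v\|_\infty$. Now apply Gr\"onwall's lemma.
\end{proof}

Next we collect some facts about $\Om$. For $x\in\bom$ let $\Om_r(x):=\Om\cap B_r(x)$. Since $\pO$ is smooth, there is $r_0\in(0,1]$ such that for $r\le r_0$ the set $\Om_r(x)$ is star-shaped with respect to a ball of radius $r/8$, and each point of $\bom$ is the vertex of a cone in $\bom$ of fixed aperture and height $3r_0$. Hence $|\Om_r(x)|\ge cr^n$, the $L^1$ Poincar\'e inequality holds on $\Om_r(x)$ with constant $Cr$, and
\begin{equation}\label{riesz}
 |\vp(y)|\le C\int_{\Om_r(x)}|\na\vp(z)|\,|y-z|^{1-n}dz\qquad(y\in\Om_r(x))
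\end{equation}
for every Lipschitz function $\vp$ on $\bom$ that vanishes outside $B_r(x)$.

Let $P_t=e^{tD\Delta}$ be the Neumann heat semigroup. For all $t>0$ its kernel satisfies (\cite{GS})
\begin{equation}\label{gauss}
 \frac1C\min\{t,1\}^{-\frac n2}e^{-\frac{C|x-y|^2}{t}}\le G_t(x,y)\le C\min\{t,1\}^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}},
\end{equation}
and for $f\in C^0(\bom)$ we have (\cite{Lu})
\begin{equation}\label{smooth}
 \|\na P_tf\|_\infty\le Ct^{-\frac12}\|f\|_\infty,\qquad\|\Delta P_tf\|_\infty\le Ct^{-1}\|f\|_\infty .
\end{equation}
If $r$ ranges in a bounded set and $\sigma\in[r^2/8,2r^2]$, then $G_\sigma(x,y)\le Cr^{-n}e^{-|x-y|/r}$. Covering $\Om$ by balls of radius $r$, we infer that for any interval $J$ and any $F\ge0$,
\begin{equation}\label{pot}
 \Big\|\int_JP_{\sigma(s)}F(s)\,ds\Big\|_\infty\le C\sup_{x\in\bom}r^{-n}\int_J\int_{\Om_r(x)}F
 \qquad\mbox{if }\sigma(J)\subset[r^2/8,2r^2].
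\end{equation}

The remaining two lemmas of this section are linear. For a point $(x_0,t_0)$ with $x_0\in\bom$, and for $r,\lam>0$, put
\[
 Z(r,\lam):=\Om_r(x_0)\times(t_0-r^2/\lam,\,t_0).
\]
We take $r\le r_0$ and consider $w\in C^{2,1}(\overline{Z(r,\lam)})$ with
\begin{equation}\label{lin}
 w_t=\lam\na\cdot(A\na w)+f\ \mbox{ in }Z(r,\lam),\qquad\partial_\nu w=0\ \mbox{ on }\pO\cap B_r(x_0),
\end{equation}
where $A>0$, $\na A$ and $f$ are continuous on $\overline{Z(r,\lam)}$. The first estimate is classical.

\begin{lem}\label{lemgrad}
If (\ref{lin}) holds with $K^{-1}\le A\le K$ and $|\na A|\le K/r$, then
\[
 |\na w(x_0,t_0)|\le C(K,\Om)\Big\{\frac1r\osc_{Z(r,\lam)}w+\frac r\lam\sup|f|\Big\}.
\]
\end{lem}
\begin{proof}
The domains $(\Om-x_0)/r$ are uniformly smooth, so we may rescale to $r=\lam=1$. In the time variable $\tau=\int^tA(x_0,s)ds$ the equation reads $w_\tau=b\Delta w+\na b\cdot\na w+f/A(x_0,t)$, where $b=A/A(x_0,t)$ satisfies $|\na b|\le K^2$ and $b(x_0,\cdot)=1$. Thus $b$ is uniformly as close to $1$ as we wish on a ball around $x_0$ of controlled radius. The local $W^{2,1}_q$ estimate with $q>n+2$, in the interior and at a Neumann boundary (\cite[Ch.~IV]{LSU}, \cite[Ch.~VII]{Lie}), applied to $w-w(x_0,t_0)$, gives the claim.
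\end{proof}

The second estimate requires no pointwise ellipticity bounds. From now on, $\chi:=1+\frac1n$.

\begin{lem}\label{lemosc}
Let $K\ge1$ and $p>1$. Then there is $\delta=\delta(K,p,\Om)\in(0,1)$ with the following property. Assume (\ref{lin}), and suppose that at each time in $(t_0-r^2/\lam,t_0)$,
\begin{equation}\label{A1}
 r^{-n}\int_{\Om_r(x_0)}(A^p+A^{-1})\le K
\end{equation}
and, for all Lipschitz functions $\vp$ on $\bom$ vanishing outside $B_r(x_0)$,
\begin{equation}\label{A2}
 \Big(r^{-n}\int_{\Om_r(x_0)}(1+A)|\vp|^{2\chi}\Big)^{\frac1\chi}\le Kr^{2-n}\int_{\Om_r(x_0)}A|\na\vp|^2 .
\end{equation}
Then
\[
 \osc_{Z(r/4,\lam/4)}w\le(1-\delta)\osc_{Z(r,\lam)}w+\frac{r^2}{\lam}\sup|f| .
\]
\end{lem}
\begin{proof}
Rescale to $r=\lam=1$ and $(x_0,t_0)=(0,0)$, and write $\Om_\rho$ for $\Om_\rho(0)$. Let $\omega:=\osc w$, which we may assume positive, and $F:=\sup|f|$. Replacing $w$ by $-w$ if necessary, we may assume that $w(\cdot,-1)\ge\inf w+\omega/2$ on at least half of $\Om_1$. Then
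\[
 z:=\frac2\omega\big(w-\inf w+(t+1)F\big)
\]
is a nonnegative supersolution of $z_t=\na\cdot(A\na z)$, and $z(\cdot,-1)\ge1$ on half of $\Om_1$. For $\ell>1$, the function $W:=(-\ln(z+e^{-\ell}))_+$ takes values in $[0,\ell]$ and satisfies $W_t-\na\cdot(A\na W)\le-A|\na W|^2$ weakly, with no-flux conditions on $\pO$.

Fix $\sigma\in(\frac12,1)$, depending only on $\Om$, with $|\Om_1\setminus\Om_\sigma|\le\frac18|\Om_1|$. We test with $\eta^2$, where $\eta\in C_0^\infty(B_1;[0,1])$ equals $1$ on $B_\sigma$. By Young's inequality and (\ref{A1}),
\[
 \int_{\Om_\sigma}W(t)+\frac12\int_{-1}^t\int_{\Om_\sigma}A|\na W|^2\le\frac\ell2|\Om_1|+C\qquad\mbox{for }t\in(-1,0).
\]
For large $\ell$, the set $\{W(t)>2\ell/3\}\cap\Om_\sigma$ therefore has measure at most $\frac{13}{16}|\Om_1|$. So at each time, $Y:=(W-2\ell/3)_+$ vanishes on a subset of $\Om_\sigma$ of measure at least $\frac1{16}|\Om_1|$. With integrals taken over $\Om_\sigma\times(-1,0)$, Poincar\'e's inequality gives
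\[
 \iint Y\le C\iint|\na W|\le C\Big(\iint A|\na W|^2\Big)^{\frac12}\Big(\iint A^{-1}\Big)^{\frac12}\le C\ell^{\frac12}.
\]
As $Y\le\ell$, H\"older's inequality with $p'=\frac p{p-1}$ yields
\begin{equation}\label{Y}
 \iint(1+A)Y^2\le C\Big(\iint Y^{2p'}\Big)^{\frac1{p'}}\le C\ell^{2-\frac1{2p'}} .
\end{equation}

Now let $\kappa:=1+(1-\frac1\chi)(1-\frac1p)>1$. For $\vp$ as in (\ref{A2}), H\"older's inequality shows that
\begin{align*}
 \int(1+A)|\vp|^{2\kappa}&\le\Big(\int(1+A)|\vp|^{2\chi}\Big)^{\frac1\chi}\Big(\int\vp^2\Big)^{\kappa-1}\Big(\int(1+A)^p\Big)^{\frac1p(1-\frac1\chi)}\\
 &\le C\Big(\int A|\na\vp|^2\Big)\Big(\int\vp^2\Big)^{\kappa-1}.
\end{align*}
For each $q\ge1$ the function $Y^q$ is a nonnegative subsolution. Hence for cut-off functions $\eta(x,t)$ vanishing for $|x|\ge\frac12$ and at $t=-1$,
\[
 \sup_t\int(Y^q\eta)^2+\iint A|\na(Y^q\eta)|^2\le C\iint\big(A|\na\eta|^2+|\eta\eta_t|\big)Y^{2q}
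\]
with $C$ independent of $q$. The last two inequalities combine to
\[
 \iint(1+A)(Y^q\eta)^{2\kappa}\le C\Big(\sup\big(|\na\eta|^2+|\eta\eta_t|\big)\iint_{{\rm supp}\,\eta}(1+A)Y^{2q}\Big)^\kappa .
\]
Moser's iteration with $q=\kappa^j$ in the measure $(1+A)dx\,dt$, followed by (\ref{Y}), gives $Y^2\le C\ell^{2-1/(2p')}$ in $\Om_{1/4}\times(-\frac14,0)$. We fix $\ell=\ell(K,p,\Om)$ so large that this implies $Y\le\ell/6$. In this cylinder we then have $z\ge e^{-5\ell/6}-e^{-\ell}=:2\delta$, and hence $w\ge\inf w+\delta\omega-F$.
\end{proof}

\section{Global solvability up to linear growth. Proof of Theorem \ref{theoH}}\label{sect3}
In this section and the next we suppose, for contradiction, that $T:=\tm$ is finite. By Lemma \ref{lemsup}, the functions $u$, $v$ and $h$ are then bounded in $\Om\times(0,T)$. Positive constants $c$ and $C$ may depend on $\Om,a,D,\gamma,T$ and the initial data, but not on points, times, radii or test functions. For $T'<T$, the solution and its gradient are bounded on $\bom\times[0,T']$.

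Throughout this section we assume (\ref{H}), which gives $c\le\Gamma(s)\le Cs$. We begin with an estimate for $\na v$ in which the unknown size of $\Gamma(\theta)$ does not appear.

\begin{lem}\label{lem31}
There is $C>0$ such that for all $0\le t_0<t<T$ and all $\vp\in W^{1,\infty}(\Om)$,
\[
 \int_{t_0}^t\io|\na v|^2\vp^2\le C\io\big(1+\ln\theta(t)\big)\vp^2+C(t-t_0)\io|\na\vp|^2 .
\]
\end{lem}
\begin{proof}
By (\ref{0v}) and Young's inequality,
\[
 \frac d{dt}\io\vp^2\ln\theta\ge\io\Big(\frac D2\frac{|\na\theta|^2}{\theta^2}+\frac\mu\theta\Big)\vp^2-2D\io|\na\vp|^2 .
\]
Since $\ln\theta(t_0)\ge0$, it follows that
\begin{equation}\label{entropy}
 \int_{t_0}^t\io\Big(\frac{|\na\theta|^2}{\theta^2}+\frac\mu\theta\Big)\vp^2\le C\io\vp^2\ln\theta(t)+C(t-t_0)\io|\na\vp|^2 .
\end{equation}
Choose a nonnegative $\rho\in C_0^\infty((1,2))$ with integral $1$, and let
\[
 g(s):=\frac1s\int_s^{2s}\frac{\rho(\tau/s)}{\Gamma(\tau)}\,d\tau,\qquad s\ge1 .
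\]
By (\ref{H}), $\Gamma(\tau)$ is comparable to $\Gamma(s)$ for $\tau\in[s,2s]$. Therefore $c\le g\Gamma\le C$ and $s|g'|+s^2|g''|\le Cg\le C$. Evaluating $g$, $\Gamma$ and the derivatives of $g$ at $\theta$, we compute
\begin{align*}
 \frac12\frac d{dt}\io gv^2\vp^2
 &=-\io g\Gamma|\na v|^2\vp^2-\io\Gamma v\na v\cdot\big(g'\vp^2\na\theta+2g\vp\na\vp\big)+\io gvh\vp^2\\
 &\quad-\frac D2\io\na\theta\cdot\big(g''v^2\vp^2\na\theta+2g'v\vp^2\na v+2g'v^2\vp\na\vp\big)+\frac12\io g'v^2\mu\vp^2\\
 &\le-c\io|\na v|^2\vp^2+C\io\Big(\frac{|\na\theta|^2}{\theta^2}+\frac\mu\theta+1\Big)\vp^2+C\io|\na\vp|^2 .
\end{align*}
Here we used Young's inequality, the boundedness of $v$ and $h$, and $(1+\Gamma)|g'|\le C/\theta$. We integrate in time and apply (\ref{entropy}).
\end{proof}

Through (\ref{mem}), this controls the strain in an $L^p$ estimate for
\[
 E:=\theta+v^2,\qquad\mbox{which satisfies}\quad\theta\le E\le C\theta .
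\]
Since $v$ may be large, $p$ has to be close to $1$.

\begin{lem}\label{lem32}
There are $p\in(1,2]$ and $c,C>0$ such that $\io E^p\le C$ on $(0,T)$, and such that for all $x\in\bom$ and $r\in(0,1]$ the function $w(y,t):=E^{\frac p2}(y,t)e^{-\frac{p|x-y|}{2r}}$ satisfies
\begin{equation}\label{32}
 \frac d{dt}\io w^2+c\io|\na w|^2\le\frac C{r^2}\io w^2\qquad\mbox{on }(0,T).
\end{equation}
\end{lem}
\begin{proof}
Let $\vp(y):=e^{-p|x-y|/(2r)}$, so that $|\na\vp|\le\vp/r$ if $p\le2$. For the moment we also allow $r=\infty$, that is, $\vp\equiv1$. As $\mu\le\Gamma\cdot(\frac32|\na v|^2+3a^2|\na u|^2)$, we obtain from (\ref{0v}) that
\[
 E_t\le\na\cdot(D\na E+X)-\frac12\Gamma|\na v|^2+C(1+|\na u|^2)E,\qquad X:=2(\Gamma-D)v\na v .
\]
The flux $D\na E+X$ is tangential on $\pO$. Since $c\le\Gamma\le CE$ and $E\ge1$, we have $|X|^2\le c_1\Gamma E|\na v|^2$ with some $c_1>0$. We fix $p\in(1,2]$ with $(p-1)c_1\le D/4$ and multiply by $E^{p-1}\vp^2$. The cross terms obey
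\begin{align*}
 (p-1)E^{p-2}|\na E||X|\vp^2&\le\tfrac{(p-1)D}4E^{p-2}|\na E|^2\vp^2+\tfrac14\Gamma E^{p-1}|\na v|^2\vp^2,\\
 2E^{p-1}(D|\na E|+|X|)\vp|\na\vp|&\le\tfrac{(p-1)D}4E^{p-2}|\na E|^2\vp^2+\tfrac14\Gamma E^{p-1}|\na v|^2\vp^2+CE^p|\na\vp|^2 .
\end{align*}
Hence with some $c_2,c_3>0$,
\[
 \frac d{dt}\io w^2+c_2\io|\na w|^2\le C(1+r^{-2})\io w^2+c_3\io|\na u|^2w^2 .
\]
Let $t_0<t<T$. By (\ref{mem}), the Cauchy--Schwarz inequality and Lemma \ref{lem31} with the test function $w(\cdot,t)$,
\[
 \io|\na u|^2w^2\le2\|\na u(t_0)\|_\infty^2\io w^2+C\io(1+\ln\theta)w^2+c_4(T-t_0)^2\io|\na w|^2
\]
at time $t$, where $c_4$ does not depend on $t_0$. We fix $t_0$ such that $c_3c_4(T-t_0)^2\le c_2/2$. As $\na u$ is bounded up to time $t_0$, we get on all of $(0,T)$
\begin{equation}\label{32a}
 \frac d{dt}\io w^2+\frac{c_2}2\io|\na w|^2\le C(1+r^{-2})\io w^2+C\io w^2\ln\theta .
\end{equation}

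First take $r=\infty$ and put $y:=\io w^2=\io E^p$. Then $\ln\theta\le2\ln w$. The logarithmic Sobolev inequality
\[
 \io w^2\ln w\le\eps\io|\na w|^2+C_\eps y+\frac12y\ln y
\]
turns (\ref{32a}) into $y'\le Cy(1+|\ln y|)$. So $y$ is bounded on $(0,T)$. In particular $\|\ln\theta\|_{2n}\le C$. Since $W^{1,2}(\Om)$ embeds compactly into $L^{4n/(2n-1)}(\Om)$, this implies $\io w^2\ln\theta\le\eps\io|\na w|^2+C_\eps\io w^2$ for every $w\in W^{1,2}(\Om)$ and $\eps>0$. Thus (\ref{32}) follows from (\ref{32a}).
\end{proof}

Inequality (\ref{32}) limits how fast heat can accumulate on each scale. On the other hand, $\theta$ is a supersolution of the heat equation, so heat that was present earlier is felt at every nearby point. Playing these two facts against each other gives the central estimate of this section.

\begin{lem}\label{lem33}
With $p$ as above, there is $C>0$ such that for all $x\in\bom$, $r>0$ and $s,t\in[0,T)$ with $|t-s|\le r^2$,
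\begin{equation}\label{33}
 \Big(r^{-n}\int_{\Om_{2r}(x)}\theta^p(y,s)\,dy\Big)^{\frac1p}\le C\theta(x,t).
\end{equation}
\end{lem}
\begin{proof}
Fix $x$ and define
\[
 J_r(s):=\Big(r^{-n}\io E^p(y,s)e^{-\frac{p|x-y|}r}dy\Big)^{\frac1p},\qquad
 I_r(s):=r^{-n}\io E(y,s)e^{-\frac{|x-y|}r}dy .
\]
It is enough to prove $J_r(s)\le C\theta(x,t)$. For $r\ge1$ this holds because $\io E^p\le C$ and $\theta\ge1$. For $r<1$, (\ref{32}) gives
\begin{equation}\label{fw}
 J_r(s')\le c_1J_r(s)\qquad\mbox{if }s\le s'\le s+2r^2 .
\end{equation}
So we only need to treat $s\le t$. For $T'<T$ set
\[
 K:=\sup\Big\{\frac{J_r(s)}{\theta(x,t)}\ :\ r>0,\ 0\le s\le t\le T',\ t-s\le r^2\Big\}.
\]
This is finite, since $J_r(s)\le C\|E(s)\|_\infty$. If $r\ge1$ or $t\le2r^2$, then $J_r(s)\le C$, in the second case by (\ref{fw}) and the boundedness of the initial data. Now let $r<1$ and $t>2r^2$.

By the Gagliardo--Nirenberg and Young inequalities, for $\eps\in(0,1]$ we have
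\[
 \io w^2\le\eps r^2\io|\na w|^2+C_\eps r^{-n(p-1)}\Big(\io w^{\frac2p}\Big)^p .
\]
Inserting this into (\ref{32}), for each $\Lambda\ge1$ we find $C_\Lambda$ with $(J_r^p)'+\Lambda r^{-2}J_r^p\le C_\Lambda r^{-2}I_r^p$. We integrate over $S:=[t-2r^2,t-r^2]$ and use (\ref{fw}) to obtain
\begin{equation}\label{33a}
 J_r(s)\le c_1J_r(t-r^2)\le c_1e^{-\frac\Lambda p}J_r(t-2r^2)+C_\Lambda\sup_{\sigma\in S}I_r(\sigma).
\end{equation}
For $\sigma\in S$, the definition of $K$ gives
\begin{equation}\label{33b}
 2^{-\frac np}J_r(\sigma)\le J_{2r}(\sigma)\le K\theta(x,t).
\end{equation}
We split $I_r(\sigma)$ at distance $Br$ from $x$, where $B\ge1$. Since $\mu\ge0$, the lower bound in (\ref{gauss}) yields
\[
 \theta(x,t)\ge\big(P_{t-\sigma}\theta(\sigma)\big)(x)\ge c_Br^{-n}\int_{\Om_{Br}(x)}E(\sigma).
\]
For the distant part, H\"older's inequality gives
\[
 r^{-n}\int_{\Om\setminus B_{Br}(x)}E(\sigma)e^{-\frac{|x-y|}r}dy
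 \le2^{\frac np}J_{2r}(\sigma)\Big(\int_{|z|>B}e^{-\frac{p'|z|}2}dz\Big)^{\frac1{p'}}\le Ce^{-\frac B4}J_{2r}(\sigma).
\]
Together with (\ref{33a}) and (\ref{33b}), this shows that
\[
 K\le\big(Ce^{-\frac\Lambda p}+C_\Lambda e^{-\frac B4}\big)K+C_{\Lambda,B}.
\]
We choose first $\Lambda$ and then $B$ so that the bracket is at most $\frac12$. The resulting bound for $K$ is independent of $x$ and $T'$.
\end{proof}

We can now apply Lemma \ref{lemosc} on cylinders adapted to the local temperature. Let $r_1:=\min\{r_0,\sqrt T/2\}$. For $x_0\in\bom$, $t_0\in[T/2,T)$ and $r\le r_1$, define
\[
 \vt(r):=\inf_{Z(r,1)}\theta,\qquad\lam(r):=\frac1{\Gamma(1)}\max_{[1,\vt(r)]}\Gamma,\qquad Z_r:=Z(r,\lam(r)).
\]
Then $\lam(r)\ge1$ is nonincreasing in $r$, and $Z_r\subset Z(r,1)$.

\begin{lem}\label{lem34}
There are $\alpha\in(0,1)$ and $C>0$ such that $\osc_{Z_r}v\le Cr^\alpha$ for all such $x_0,t_0,r$. Moreover, for all $x\in\bom$, $r\le r_1/2$ and intervals $J\subset(0,T)$ of length at most $r^2$,
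\begin{equation}\label{morrey}
 \int_J\int_{\Om_r(x)}|\na u_t|^2\le Cr^{n+2\alpha}.
\end{equation}
\end{lem}
\begin{proof}
In $Z_r$ the function $v$ solves (\ref{lin}) with $\lam=\lam(r)$, $f=h$ and $A=\Gamma(\theta)/\lam(r)$. By (\ref{H}), we have $c\le A\le C\theta/\vt(r)$ there. Applying (\ref{33}) at each point of $Z(r,1)$ and taking the infimum of the right-hand side, we obtain (\ref{A1}).

To verify (\ref{A2}), fix a time and note that $A(y)\le LA(z)(1+\theta(y)/\theta(z))$ for all $y,z\in\Om$ by (\ref{H}). Hence (\ref{33}) implies the $A_1$ condition $\int_{\Om_\rho(z)}A\le C\rho^nA(z)$ for all $z\in\Om$ and $\rho>0$. Since $(n-1)\chi<n$, summation over dyadic annuli gives
\[
 \int_{\Om_{2r}(z)}A(y)|y-z|^{(1-n)\chi}dy\le Cr^{n-(n-1)\chi}A(z).
\]
By (\ref{riesz}) and the Cauchy--Schwarz inequality, $\vp^2(y)\le Cr\int|\na\vp(z)|^2|y-z|^{1-n}dz$. Minkowski's inequality in $L^\chi(A\,dy)$ therefore yields
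\[
 \Big(\int A|\vp|^{2\chi}\Big)^{\frac1\chi}\le Cr^{2-n+\frac n\chi}\int A^{\frac1\chi}|\na\vp|^2 .
\]
As $A\ge c$ in $Z_r$, this proves (\ref{A2}).

Since $Z_{r/4}\subset Z(r/4,\lam(r)/4)$, Lemma \ref{lemosc} shows that $\osc_{Z_{r/4}}v\le(1-\delta)\osc_{Z_r}v+Cr^2$. Iteration gives the first claim.

Next let $I:=(t_0-r^2/\lam(r),t_0)$. We test the equation for $v$ on $Z_r$ with $(v-v(x_0,t_0))\eta^2$, where $\eta\in C_0^\infty(B_r(x_0);[0,1])$ equals $1$ on $B_{r/2}(x_0)$ and $|\na\eta|\le C/r$. By (\ref{A1}), $\iint_{Z_r}\Gamma(\theta)\le Cr^{n+2}$, and so
\[
 \int_I\int_{\Om_{r/2}(x_0)}\Gamma(\theta)|\na v|^2\le Cr^{2\alpha}\Big(r^n+r^{-2}\iint_{Z_r}\Gamma(\theta)\Big)+Cr^{n+2+\alpha}\le Cr^{n+2\alpha}.
\]
Because $\Gamma(\theta)\ge c\lam(r)=cr^2/|I|$ in $Z_r$, we get
\[
 \int_I\int_{\Om_{r/2}(x_0)}|\na v|^2\le C|I|r^{n-2+2\alpha}.
\]
For fixed $x_0$ and $r$, the lengths $|I|$ are at most $r^2$, and they are bounded away from zero as long as $t_0$ stays away from $T$. Concatenating such intervals backward in time, and recalling that $\na v$ is bounded up to time $T/2$, we find
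\[
 \int_{t_1}^{t_2}\int_{\Om_r(x)}|\na v|^2\le C(t_2-t_1+r^2)r^{n-2+2\alpha}\qquad\mbox{for }0\le t_1<t_2<T,\ r\le r_1/2 .
\]
By (\ref{mem}), this implies $\int_{\Om_r(x)}|\na u(t)|^2\le Cr^{n-2+2\alpha}$ for all $t<T$. Now (\ref{morrey}) follows from $\na u_t=\na v-a\na u$.
\end{proof}

The gain $r^{2\alpha}$ in (\ref{morrey}) makes the heat source subcritical, which finishes the argument.

\begin{proof}[Proof of Theorem \ref{theoH}]
Let $t\in[T/2,T)$ and $\rho\le r_1/2$. By (\ref{pot}) and (\ref{morrey}) with $r=2^{-j}\rho$, $j\ge0$,
\[
 \int_{t-\rho^2}^tP_{t-s}|\na u_t(s)|^2ds\le C\rho^{2\alpha}.
\]
Since $\mu\le C\theta|\na u_t|^2$ and $\|\theta\|_1\le C$, Duhamel's formula on $(t-\rho^2,t)$ gives
\[
 \|\theta(t)\|_\infty\le C\rho^{-n}+C\rho^{2\alpha}\sup_{s\le t}\|\theta(s)\|_\infty .
\]
Fixing $\rho$ small, we conclude that $\theta$ is bounded in $\Om\times(0,T)$. In particular, $\lam(r)\le C$.

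Now let $t_*\in(T/2,T)$, $N:=r_1^{-1}+\sup_{t\le t_*}\|\na v(t)\|_\infty$ and $r:=1/N$. By (\ref{mem}), $\mu\le CN^2$ up to time $t_*$. Lemma \ref{lemgrad}, applied to $\theta$ on cylinders $Z(r,1)$, gives $|\na\theta|\le CN$ and hence $|\na\Gamma(\theta)|\le CN$ in $\Om\times[T/4,t_*]$. We may thus apply Lemma \ref{lemgrad} to $v$ on $Z_r$. By Lemma \ref{lem34}, this yields $|\na v|\le CN^{1-\alpha}+C$ in $\Om\times[T/2,t_*]$. Therefore $N\le CN^{1-\alpha}+C$, so $N$ is bounded independently of $t_*$. This contradicts (\ref{ext}).
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}]
For i), take $L=\sup\gamma/\inf\gamma$. For ii), a positive concave function on $[0,\infty)$ is nondecreasing, and $\gamma(\xi)/\xi$ is nonincreasing. So $\gamma(\xi)/(1+\xi)$ is comparable to the nonincreasing function that equals $\gamma(1)$ on $[0,1]$ and $\gamma(\xi)/\xi$ on $[1,\infty)$.
\end{proof}

\section{Global solvability for softening materials. Proof of Theorem \ref{theoS}}\label{sect4}
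We now assume (\ref{S}), and we continue to suppose that $T=\tm<\infty$. Integrating (\ref{S}) gives
\begin{equation}\label{doub}
 (s/s')^L\,\Gamma(s)\le\Gamma(s')\le\Gamma(s)\qquad\mbox{for }1\le s\le s' .
\end{equation}
Fix $t_*\in(T/2,T)$ and set
\[
 N:=e^4+\sup_{t\le t_*}\|\na v(t)\|_\infty,\qquad U:=\sqrt N+\sup_{t\le t_*}\|\na u(t)\|_\infty .
\]
We work on $\bom\times[0,t_*]$, and all constants are independent of $t_*$. By (\ref{mem}), $\mu\le CN^2$. We split the heat source as
\[
 \mu_1:=\min\{\mu,\,2\Gamma(\theta)|\na v|^2\},\qquad\mu_2:=\mu-\mu_1,\qquad\mbox{so that}\quad0\le\mu_2\le c_0U^2\gamma(\Theta)
\]
with $c_0:=2a^2+1$, and we extend $\mu_1$ and $\mu_2$ by zero to negative times. Accordingly, $\theta=\theta_1+\theta_2$ with
\[
 \theta_1(t):=\int_0^tP_{t-s}\mu_1(s)ds\ge0,\qquad\theta_2(t):=P_t\theta(0)+\int_0^tP_{t-s}\mu_2(s)ds\ge1 .
\]
The first part has bounded mean oscillation. To make this precise, write $\theta_1=\theta_{1,r}+\zeta_r$, where
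\[
 \zeta_r(t):=\int_{t-r^2}^tP_{t-s}\mu_1(s)ds .
\]
Both summands are nonnegative, and $\theta_{1,r}\equiv0$ for $r\ge\sqrt T$.

\begin{lem}\label{lem41}
Let $0<r\le R\le\sqrt T$ and $q\in[1,\infty)$. Then
\begin{itemize}
\item[(a)] $0\le\theta_{1,r}-\theta_{1,R}\le C(1+\ln\frac Rr)$ and $\zeta_r\le CN^2r^2$;
\item[(b)] $|\theta_{1,r}(x,t)-\theta_{1,r}(y,t')|\le C$ if $|x-y|\le r$ and $|t-t'|\le r^2$;
\item[(c)] $r^{-n}\int_{\Om_r(x)}\zeta_r^q(\cdot,t)\le C_q$ for all $x$ and $t$.
\end{itemize}
\end{lem}
\begin{proof}
We test the equation for $v$ with $v\eta^2$, where $\eta$ is a cut-off function between $B_\rho(x)$ and $B_{2\rho}(x)$. As $\Gamma$, $v$ and $h$ are bounded, this gives
\begin{equation}\label{carl}
 \int_J\int_{\Om_\rho(x)}\mu_1\le C\rho^n\qquad\mbox{whenever }|J|\le\rho^2\le4T .
\end{equation}
Let
\[
 F_\rho(t):=\int_{t-\rho^2}^{t-\rho^2/4}P_{t-s}\mu_1(s)ds=P_{\rho^2/8}\int_{t-\rho^2}^{t-\rho^2/4}P_{t-s-\rho^2/8}\,\mu_1(s)ds ,
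\]
which vanishes for $\rho^2\ge4T$. By (\ref{carl}), (\ref{pot}) and (\ref{smooth}), we have $F_\rho\le C$ and $|\na F_\rho|\le C/\rho$. Since $\theta_{1,r}=\sum_{j\ge1}F_{2^jr}$, we obtain the first part of (a) and the bound $|\na\theta_{1,r}|\le C/r$. The second part of (a) follows from $\mu_1\le CN^2$.

For $0<\tau\le r^2$,
\[
 \theta_{1,r}(t+\tau)=P_\tau\theta_{1,r}(t)+\int_{t-r^2}^{t+\tau-r^2}P_{t+\tau-s}\mu_1(s)ds .
\]
The integral is bounded by (\ref{pot}) and (\ref{carl}). Moreover, $\|P_\tau f-f\|_\infty\le C\sqrt\tau\|\na f\|_\infty$ by (\ref{gauss}). This proves (b).

By (\ref{gauss}), $(P_\tau{\bf 1}_{\Om_r(x)})(y)\le Ce^{-|x-y|/r}$ for $\tau\le r^2$. The symmetry of $G_\tau$ and (\ref{carl}) therefore give (c) for $q=1$. Together with (b), this shows that the mean oscillation of $\theta_1(\cdot,t)$ over the sets $\Om_r(x)$ is bounded uniformly in $r$, $x$ and $t$; for $r>\sqrt T$ we simply use $\|\theta_1\|_1\le C$. With the Euclidean distance and Lebesgue measure, $\Om$ is a space of homogeneous type. So by the John--Nirenberg inequality (\cite{CoW}), the $L^q$ mean oscillations of $\theta_1(\cdot,t)$ are uniformly bounded as well. Using (b) and the case $q=1$ once more, we arrive at (c).
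\end{proof}

The heat produced by the strain limits itself, because $\gamma$ is nonincreasing. We quantify this by
\[
 k(s):=\Psi^{-1}(c_0U^2s),\qquad s\ge0 .
\]
As $\Psi$ is convex and $\Psi(\xi)\ge\xi/\gamma(0)$, the function $k$ is well defined, increasing and concave, with $k(0)=0$. We also note that
\begin{equation}\label{psi}
 \Psi(\xi)\ge\frac{\xi}{2\gamma(\xi/2)}\qquad\mbox{for }\xi\ge0 .
\end{equation}

\begin{lem}\label{lem42}
i) We have $1/\Gamma(\theta)\le CU^2$.

ii) There is $c_1\ge1$ with the following property. If $x_0\in\bom$, $t_0\in[T/2,t_*]$, $R\ge1/N$ and $s:=R^2\ln N\le T/4$, then
\[
 \theta_2(y,t')\le c_1\theta_2(x,t)+c_1k(s)\qquad\mbox{for all }(x,t),(y,t')\in\overline{Z(R,1)} .
\]
\end{lem}
\begin{proof}
For $t_1\ge0$, the function $z(t):=\int_{t_1}^tP_{t-\sigma}\mu_2(\sigma)d\sigma$ satisfies $0\le z\le\Theta$. Hence $z_t\le D\Delta z+c_0U^2\gamma(z)$. Since $k'=c_0U^2\gamma(k)$, comparison gives
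\begin{equation}\label{zk}
 0\le\int_{t_1}^tP_{t-\sigma}\mu_2(\sigma)d\sigma\le k(t-t_1).
\end{equation}

i) By (\ref{zk}) and Lemma \ref{lem41}(a) with $r=\min\{1/N,\sqrt T\}$ and $R=\sqrt T$, we have $\theta\le C\ln N+k(T)$. If $k(T)\le\ln N$, then (\ref{doub}) gives $1/\Gamma(\theta)\le C(\ln N)^L\le CN\le CU^2$. Otherwise $\theta\le Ck(T)$ and $k(T)\ge4$, so (\ref{doub}) and (\ref{psi}) give
\[
 \frac1{\Gamma(\theta)}\le\frac C{\gamma(k(T)/2)}\le C\Psi(k(T))\le CU^2 .
\]

ii) Let $t_1:=t_0-s$ and $H(t):=P_{t-t_1}\theta_2(t_1)$ for all $t>t_1$. By (\ref{zk}),
\begin{equation}\label{Hk}
 H\le\theta_2\le H+k(s)\qquad\mbox{on }(t_1,t_0].
\end{equation}
Going backward from $t_1$, we cut $(0,t_1)$ into intervals of lengths $s,2s,4s,\dots$, the last one possibly shorter. Since $s\ge N^{-2}$, there are at most $C\ln N$ of them. By (\ref{zk}) and the concavity of $k$, this gives a representation
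\[
 H(t)=P_t\theta(0)+\sum_jP_{t-t_1+(2^j-1)s}\,z_j\qquad\mbox{with}\quad\|z_j\|_\infty\le k(2^js)\le2^jk(s).
\]
For $t\ge t_1+s/2$, the $j$-th time lag is at least $2^{j-1}s$. So (\ref{smooth}) and (\ref{init}) imply
\begin{equation}\label{Ht}
 \|H_t(t)\|_\infty\le C+C\,\frac{k(s)}s\ln N=C+\frac{Ck(s)}{R^2}\qquad\mbox{for }t\ge t_1+\frac s2 .
\end{equation}
By (\ref{gauss}), there is a constant $b\ge1$ such that $G_{R^2}(y,\cdot)\le CG_{bR^2}(x,\cdot)$ whenever $|x-y|\le2R$. As $\ln N\ge4$, we have $t_0-2R^2\ge t_1+s/2$. Hence, by (\ref{Ht}),
\[
 H(y,t')=\big(P_{R^2}H(t'-R^2)\big)(y)\le CH\big(x,t'+(b-1)R^2\big)\le CH(x,t)+CR^2+Ck(s).
\]
The claim follows from (\ref{Hk}), since $R^2\le T$ and $\theta_2\ge1$.
\end{proof}

The intrinsic cylinders are now longer than the parabolic ones. For $x_0\in\bom$, $t_0\in[T/2,t_*]$ and $r>0$, we put
\[
 \vt(r):=\theta_{1,r}(x_0,t_0)+\theta_2(x_0,t_0),\qquad\lam(r):=\frac{\Gamma(\vt(r))}{\Gamma(1)},\qquad Z_r:=Z(r,\lam(r)).
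\]
Since $1\le\vt(r)\le\theta(x_0,t_0)$, Lemma \ref{lem42} i) shows that
\begin{equation}\label{lamU}
 1\le\frac1{\lam(r)}\le CU^2 .
\end{equation}
Below a scale determined by the strain, the temperature in $Z_r$ is essentially of size $\vt(r)$.

\begin{lem}\label{lem43}
There is $\eps_0\in(0,r_0]$ such that, with $r_*:=\eps_0/(U\sqrt{\ln N})$, for all $r\in[1/N,r_*]$ we have $Z_r\subset\Om\times(0,t_0)$ and
\begin{equation}\label{43}
 c\vt(r)\le\theta\le C\vt(r)+\zeta_r\qquad\mbox{in }Z_r .
\end{equation}
\end{lem}
\begin{proof}
Write $\vt=\vt(r)$, $\lam=\lam(r)$, $R:=r/\sqrt\lam\ge r$ and $s:=R^2\ln N$. Then $Z_r\subset Z(R,1)$. By (\ref{lamU}), $s\le\eps_0^2/(U^2\lam)\le C\eps_0^2$, which is at most $T/4$ for small $\eps_0$.

Let $\eps:=1/(2c_1)$. By (\ref{psi}) and (\ref{doub}), $\Psi(\eps\vt)\ge(\eps/2)^{L+1}/\Gamma(\vt)$. On the other hand, $\Psi(k(s))=c_0U^2s\le c_0\eps_0^2\Gamma(1)/\Gamma(\vt)$. So for small $\eps_0$ we have $k(s)\le\eps\vt$, and Lemma \ref{lem42} ii) gives
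\[
 \frac1{c_1}\theta_2(x_0,t_0)-\frac\vt{2c_1}\le\theta_2\le C\vt\qquad\mbox{in }Z_r .
\]
By (\ref{doub}), $\ln(R/r)\le\frac L2\ln\vt$. We compare $\theta_{1,r}$ with $\theta_{1,R}$ by Lemma \ref{lem41}(a) and apply Lemma \ref{lem41}(b) at scale $R$. This gives
\[
 |\theta_{1,r}-\theta_{1,r}(x_0,t_0)|\le C(1+\ln\vt)\qquad\mbox{in }Z_r .
\]
Since $\theta=\zeta_r+\theta_{1,r}+\theta_2$, the upper bound in (\ref{43}) follows. We also get $\theta\ge\frac{\vt}{2c_1}-C(1+\ln\vt)$, which together with $\theta\ge1$ yields the lower bound.
\end{proof}

The oscillation of $v$ therefore decays on all scales between $r_*$ and $1/N$. If there were too many of these scales, $\na v$ could not be as large as $N$.

\begin{lem}\label{lem44}
There is $C>0$, independent of $t_*$, such that $N\le CU\sqrt{\ln N}$.
\end{lem}
\begin{proof}
We have to bound $Nr_*$, and we may assume that $Nr_*\ge1$. Let $r\in[1/N,r_*]$. In $Z_r$ the function $v$ solves (\ref{lin}) with $\lam=\lam(r)$, $f=h$ and $A=\Gamma(\theta)/\lam(r)$. By (\ref{43}) and (\ref{doub}),
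\begin{equation}\label{Abd}
 c(1+\zeta_r)^{-L}\le A\le C\qquad\mbox{in }Z_r .
\end{equation}
By Lemma \ref{lem41}(c), $r^{-n}\int_{\Om_r(x_0)}A^{-n}\le C$ at each time, so (\ref{A1}) holds with $p=2$. Let $q:=\frac{2n}{n+1}$, so that $\frac1q-\frac1{2\chi}<\frac1n$. From (\ref{riesz}), Young's convolution inequality and H\"older's inequality we obtain
\[
 \Big(r^{-n}\int|\vp|^{2\chi}\Big)^{\frac1\chi}\le Cr^2\Big(r^{-n}\int|\na\vp|^q\Big)^{\frac2q}
 \le Cr^{2-n}\Big(\int A|\na\vp|^2\Big)\Big(r^{-n}\int_{\Om_r(x_0)}A^{-n}\Big)^{\frac1n}.
\]
As $A\le C$, this gives (\ref{A2}).

For $\sigma\in(0,\frac14)$, Lemma \ref{lem41}(a) and (\ref{doub}) show that $\lam(r)/\lam(\sigma r)\le C(1+\ln\frac1\sigma)^L$. We fix $\sigma$ so small that $\sigma^2\lam(r)/\lam(\sigma r)\le\frac14$. Then $Z_{\sigma r}\subset Z(r/4,\lam(r)/4)$. By Lemma \ref{lemosc} and (\ref{lamU}),
\[
 \osc_{Z_{\sigma r}}v\le(1-\delta)\osc_{Z_r}v+Cr^2U^2\le(1-\delta)\osc_{Z_r}v+C(r/r_*)^2 .
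\]
Iterating over the radii $\sigma^{-j}/N\le r_*$, we find $\alpha\in(0,1)$ such that
\begin{equation}\label{oscS}
 \osc_{Z_{1/N}}v\le C(Nr_*)^{-\alpha}.
\end{equation}

Now let $r=1/N$. Then $\zeta_r\le C$ by Lemma \ref{lem41}(a). So in $Z_r$ we have $c\vt(r)\le\theta\le C\vt(r)$ and $c\le A\le C$. Since $\lam(r)\le1$, the parabolic cylinder of radius $r/2$ based at any point of $Z(r/2,\lam(r))$ lies in $Z_r$. Applying Lemma \ref{lemgrad} to $\theta$ on these cylinders, and using $\mu\le CN^2$, we get $|\na\theta|\le CN\vt(r)$ in $Z(r/2,\lam(r))$. By (\ref{S}), it follows that $|\na A|\le LA|\na\theta|/\theta\le CN$ there. Lemma \ref{lemgrad} for $v$, together with (\ref{oscS}) and (\ref{lamU}), now yields
\[
 |\na v(x_0,t_0)|\le CN(Nr_*)^{-\alpha}+\frac{CU^2}N\le CN(Nr_*)^{-\alpha},
\]
where we used $Ur_*\le1\le Nr_*$. Since $(x_0,t_0)\in\bom\times[T/2,t_*]$ was arbitrary and $\na v$ is bounded up to time $T/2$, we obtain $N\le C+CN(Nr_*)^{-\alpha}$. Hence $N\le C$ or $Nr_*\le C$, and either alternative proves the claim.
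\end{proof}

The strain is a time integral of $\na v$, so the logarithmic loss does no harm.

\begin{proof}[Proof of Theorem \ref{theoS}]
Regard $N=N(t_*)$ as a function of $t_*\in[0,T)$, and let
\[
 Y(t):=e+\|\na u_0\|_\infty+\int_0^tN(s)\,ds .
\]
By (\ref{mem}), $U\le\sqrt N+Y$. Since $\sqrt{N\ln N}=o(N)$, Lemma \ref{lem44} gives $N\le CY\sqrt{\ln N}$ on $(T/2,T)$. In particular $\sqrt N\le CY$, so $\ln N\le C\ln Y$ and
\[
 Y'=N\le CY\sqrt{\ln Y}\qquad\mbox{on }(T/2,T).
\]
Thus $Y$ and $N$ are bounded on $(0,T)$. Then $\mu$ is bounded, and hence so is $\Theta$. This contradicts (\ref{ext}).
\end{proof}

\section{Optimality of linear growth. Proof of Corollary \ref{cor}}
It remains to provide the blow-up statement for our boundary conditions. The argument is that of Winkler \cite{W1}, who treats Dirichlet conditions for $u$.

\begin{lem}\label{lem51}
Let $a>0$, and let $\gamma$ be nondecreasing and satisfy (\ref{osgood}). For all $\tau,M>0$ there is $C>0$ such that if (\ref{init}) holds with $\|u_0\|_\infty+\|u_{0t}\|_\infty\le M$ and $\|\na u_0\|_2>C$, then $\tm\le\tau$ and $\limsup_{t\nearrow\tm}\|\Theta(t)\|_\infty=\infty$.
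\end{lem}
\begin{proof}
Suppose that $\tm>\tau$. In this proof, constants depend only on $\Om,a,\gamma,\tau$ and $M$. The function $\Psi$ is bounded, and
\[
 \frac d{dt}\io\Psi(\Theta)=D\io\frac{\gamma'(\Theta)}{\gamma^2(\Theta)}|\na\Theta|^2+\io|\na u_t|^2 .
\]
Hence $\int_0^\tau\io|\na u_t|^2\le C$. Testing the equation for $v$ with $v$ and using Lemma \ref{lemsup}, we get $\gamma(0)\int_0^\tau\io|\na v|^2\le C$. As $a\na u=\na v-\na u_t$, it follows that
\[
 \|\na u_0\|_2^2\le\frac2\tau\int_0^\tau\io|\na u|^2+2\tau\int_0^\tau\io|\na u_t|^2\le C .
\]
So $\tm\le\tau$ as soon as $\|\na u_0\|_2$ is large.

If $\Theta$ were bounded on $(0,\tm)$, we could modify $\gamma$ beyond the range of $\Theta$ so that it becomes bounded and uniformly positive. Theorem \ref{theoH} and uniqueness would then show that $\na v$ is bounded on $(0,\tm)$, contrary to (\ref{ext}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
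Theorem \ref{theoH} applies if $0\le m\le1$, and Theorem \ref{theoS} applies if $m<0$. If $m>1$, we use Lemma \ref{lem51} with a bounded and rapidly oscillating $u_0\in C_0^\infty(\Om)$.
\end{proof}

\end{document}
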